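\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Flat pencils beyond the Egorov case]{Flat Riemannian F-manifolds, non-Egorov flat pencils, and Dubrovin-Frobenius manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify semisimple exact homogeneous flat pencils of metrics in every dimension $n$, without assuming the Egorov property. They form finitely many families, one for each nilpotent orbit of the complex orthogonal group $O(n)$. Every irreducible pencil of this kind is obtained from a Dubrovin-Frobenius manifold by Legendre transformations and conformal inversions, so its hierarchy is a reciprocal transform of a Dubrovin-Frobenius hierarchy. A conjectural description of the non-Egorov pencils, suggested by Arsie, Buryak, Lorenzoni and Rossi, turns out to fail for all $n\ge4$. We also prove, with no semisimplicity assumption, that every flat Riemannian F-manifold with Killing unit vector field is an explicit transform of a Dubrovin-Frobenius manifold.
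\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Hamiltonian theory of systems of hydrodynamic type rests on flat metrics. A non-degenerate local Poisson bracket of hydrodynamic type is the same thing as a flat metric \cite{DN}, and a compatible pair of such brackets is a \emph{flat pencil} $g_2-\lambda g_1$ of contravariant metrics. The best understood pencils come from Dubrovin-Frobenius manifolds \cite{Du96}. They are \emph{exact}: $\cL_eg_2=g_1$ and $\cL_eg_1=0$ for a vector field $e$. They are \emph{homogeneous} with respect to the vector field $E=g_2g_1^{-1}e$. Finally, they have the \emph{Egorov property}: the one-form $\theta=g_1^{-1}e$ is closed. Dubrovin proved that these three properties characterize them, provided that a certain operator $R$ is invertible \cite{Du98}. Dubrovin, Liu and Zhang then showed that every irreducible semisimple exact pencil with the Egorov property is a Legendre transform of the pencil of a Dubrovin-Frobenius manifold \cite{DLZ}.

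The question of what replaces this correspondence when $d\theta\ne0$ was taken up by Arsie, Buryak, Lorenzoni and Rossi \cite{ABLR}, in the framework of Riemannian F-manifolds. In the semisimple homogeneous case the rotation coefficients satisfy the system
\[
\p_k\beta_{ij}=\beta_{ik}\beta_{kj}\quad(i,j,k\text{ distinct}),\qquad \sum_l\p_l\beta_{ij}=0,\qquad \sum_lu^l\p_l\beta_{ij}=-\beta_{ij},
\]
together with two sets of algebraic constraints. The first expresses the flatness of $g_1$, and the second the flatness of $g_2$. These authors studied the constraints for $n=3$ and found a single non-Egorov solution of both sets. It extends to all dimensions as the pair of covariant metrics
\begin{equation}\label{AF}
\sum_i\prod_{k\ne i}(u^k-u^i)\,(du^i)^2,\qquad \sum_i\frac1{u^i}\prod_{k\ne i}(u^k-u^i)\,(du^i)^2,
\end{equation}
known from the coupled KdV equations \cite{AF,FP91}. In the last remark of \cite[Section 6]{ABLR} they suggested, on the basis of computations, that non-Egorov exact homogeneous flat pencils are Legendre transforms of \eqref{AF} for $n>3$ as well.

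Non-Egorov examples have also been produced by reciprocal transformations. The action of these transformations on Hamiltonian structures was described by Ferapontov and Pavlov \cite{FP03}; see also \cite{XZ,LXZ}, and \cite{AL2} for bi-flat F-manifolds. Abenda and Grava used them to construct non-Egorov flat metrics and bi-Hamiltonian structures on Hurwitz spaces \cite{AG}. These works lead from known structures to new ones. Here we prove the converse: there are no other irreducible semisimple examples with a Killing unit vector field.

The paper has two parts. The first concerns a single flat metric. In Section~\ref{s1} we show that every flat Riemannian F-manifold with Killing unit vector field, semisimple or not, is determined by a Dubrovin-Frobenius manifold and one matrix $Y$ with $YY^T=0$ (Theorems~\ref{direct} and~\ref{converse}). In Section~\ref{s2} we treat the semisimple homogeneous case, that is, the first set of constraints, in all dimensions.

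The second part concerns pencils, which are assumed to be semisimple. In Section~\ref{s3} we show that exact pencils depend on $n(n-1)$ parameters, up to Legendre transformations. For homogeneous pencils, the two sets of constraints amount to the single equation
\[
\left([B,U]+\tfrac12\right)(B-B^T)=0,\qquad B=(\beta_{ij}),\quad U=\operatorname{diag}(u^1,\dots,u^n),
\]
which has to be imposed at one point only (Theorem~\ref{exact}). One consequence is that Dubrovin's assumption on $R$ already implies the Egorov property. The solutions form one family for each partition of $n$ whose even parts have even multiplicity, and a partition with $k$ parts gives a family with
\[
\tfrac12(k-1)(2n-k)
\]
parameters (Theorem~\ref{families}). The case $k=n$ is that of Dubrovin-Frobenius manifolds and the case $k=1$ is the pencil \eqref{AF}. The intermediate families show that the suggestion of \cite{ABLR} fails for every $n\ge4$. In Section~\ref{s4} we prove the statement that replaces it: an irreducible pencil with $\rk d\theta=2\ell$ is obtained from a Dubrovin-Frobenius manifold by Legendre transformations and exactly $\ell$ inversions (Theorem~\ref{main}).

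\section{Flat Riemannian F-manifolds and Dubrovin-Frobenius manifolds}\label{s1}

All objects are holomorphic, all domains are connected, and all statements are local. For an F-manifold $(M,\circ,e)$ we put $C_X:=X\circ$ and regard $C$ as a one-form with values in endomorphisms, so that $C\wedge C=0$. A metric $g$ is \emph{invariant} if all the operators $C_X$ are symmetric. Transposes are taken with respect to the metric under consideration. For a connection $D$ we denote by $d^D$ the exterior covariant derivative and by $F^D$ the curvature.

\begin{definition}
A \emph{flat Riemannian F-manifold with Killing unit vector field} is an F-manifold with a flat invariant metric $g$ such that $\cL_eg=0$. It is a \emph{Dubrovin-Frobenius manifold} if, in addition, the Levi-Civita connection $D$ satisfies $De=0$ and $d^DC=0$. A Dubrovin-Frobenius manifold is \emph{conformal} if it has a vector field $E$ with $\cL_E\circ=\circ$ and $\cL_Eg=\mathrm{const}\cdot g$.
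\end{definition}

Given a flat Riemannian F-manifold with Killing unit vector field, put $N:=De$ and $\theta:=g(e,\cdot)$. Since $e$ is a Killing field of a flat metric, $N$ is skew-symmetric and $DN=0$. Moreover, $d\theta=2g(N\cdot,\cdot)$. By \cite[Theorem 1.8]{ABLR}, the connection
\[
\nabla:=D-NC
\]
satisfies $\nabla e=0$ and $d^\nabla C=0$. The last equation is equivalent to $d^DC=C\wedge NC$. It is convenient to keep these properties while allowing torsion.

\begin{definition}
Let $g$ be an invariant metric on an F-manifold. A \emph{flat pair} $(D,N)$ consists of a flat connection $D$ on $TM$ preserving $g$ and a skew-symmetric endomorphism $N$ such that $DN=0$ and $d^DC=C\wedge NC$. Its \emph{natural connection} is $\nabla=D-NC$.
\end{definition}

For any $D$ and $N$ satisfying $d^DC=C\wedge NC$ we have
\begin{equation}\label{curv}
F^\nabla=F^D-DN\wedge C-N\,d^DC+NC\wedge NC=F^D-DN\wedge C.
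\end{equation}
In particular, the natural connection of a flat pair is flat.

\begin{lemma}\label{primitive}
Let $(D,N)$ be a flat pair and let $\xi$ be an invertible vector field with $\nabla\xi=0$. Then $g_\xi:=g(\xi\circ\cdot,\xi\circ\cdot)$ defines a flat Riemannian F-manifold with Killing unit vector field. Its Levi-Civita connection is $D'=C_\xi^{-1}DC_\xi$, and $D'e=C_\xi^{-1}NC_\xi$. If $N=0$, it is a Dubrovin-Frobenius manifold.
\end{lemma}
\begin{proof}
The connection $D'$ is flat and preserves the invariant metric $g_\xi$. Since $D_X\xi=NC_X\xi$, its torsion $T$ satisfies
\[
\xi\circ T(X,X')=(d^DC)(X,X')\xi+C_{X'}NC_X\xi-C_XNC_{X'}\xi=0.
\]
Next, $D'_Xe=C_\xi^{-1}NC_\xi X$, and this operator is skew-symmetric for $g_\xi$. If $N=0$, then $D'e=0$ and $d^{D'}C=0$.
\end{proof}

\subsection{From Dubrovin-Frobenius manifolds to flat Riemannian F-manifolds}

\begin{theorem}\label{direct}
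Let $(M,\circ,\eta,e)$ be a Dubrovin-Frobenius manifold with Levi-Civita connection $\nabla^0$. Let $p\in M$, and let $Y_p$ be an endomorphism of $T_pM$ with $Y_pY_p^T=0$. Then the system
\begin{equation}\label{riccati}
\nabla^0Y=[C,Y]Y,\qquad \nabla^0\xi=[C,Y]\xi
\end{equation}
has a unique solution with $Y(p)=Y_p$ and $\xi(p)=e(p)$. The metric $\eta_\xi$ defines a flat Riemannian F-manifold with Killing unit vector field, and its counit $\theta$ satisfies $\rk d\theta=\rk(Y^T-Y)$.
\end{theorem}

We isolate the computation, since it will be used in both directions.

\begin{lemma}\label{computation}
Let $\nabla^0$ be a connection preserving an invariant metric, and let $Y$ be an endomorphism of $TM$. Put
\[
\Gamma=[C,Y],\qquad N=Y^T-Y,\qquad D=\nabla^0-CY+Y^TC,\qquad\nabla=D-NC=\nabla^0-\Gamma.
\]
\begin{itemize}
\item[1.] The connection $D$ preserves the metric, and $d^\nabla C=d^{\nabla^0}C$.
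\item[2.] If $YY^T=0$, then $DY-Y^TCY=\nabla^0Y-\Gamma Y$.
\item[3.] If $d^{\nabla^0}C=0$ and $\nabla^0Y=\Gamma Y$, then $d^{\nabla^0}\Gamma=\Gamma\wedge\Gamma$. Hence $F^\nabla=F^{\nabla^0}$.
\end{itemize}
\end{lemma}
\begin{proof}
Part 1 holds because $Y^TC-CY$ is skew-symmetric and $\Gamma\wedge C+C\wedge\Gamma=0$. Part 2 follows from $[Y^TC-CY,Y]=Y^TCY-\Gamma Y-YY^TC$. For Part 3 we compute
\[
d^{\nabla^0}\Gamma=-C\wedge\Gamma Y-\Gamma Y\wedge C=CY\wedge CY-CY^2\wedge C+YCY\wedge C=\Gamma\wedge\Gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{direct}]
The compatibility condition of the first equation in \eqref{riccati} is $(d^{\nabla^0}\Gamma)Y-\Gamma\wedge\Gamma Y=0$, where the derivatives of $Y$ are replaced using the equation. It holds by the computation in Part 3 of the lemma. The solution satisfies $\nabla^0(YY^T)=\Gamma YY^T+YY^T\Gamma^T$, so $YY^T=0$ everywhere.

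By Part 2, $DY=Y^TCY$. This is symmetric, hence $DN=0$. By Parts 1 and 3, $d^\nabla C=0$ and $\nabla$ is flat, so $D$ is flat by \eqref{curv}. Thus $(D,N)$ is a flat pair. The second equation in \eqref{riccati} reads $\nabla\xi=0$, and Lemma~\ref{primitive} applies.
\end{proof}

\begin{remark}
The equation for $Y$ can be linearized. Write $Y_p=a_pb_p^T$, where $a_p$ and $b_p$ are matrices with the same number of columns. Solve $\nabla^0b=0$, $\nabla^0a=Ca\,(b_p^Ta_p)$ and $d\Omega=b^TCa$ with $\Omega(p)=1$. Then $Y=a\Omega^{-1}b^T$. In the semisimple case this is a vectorial fundamental transformation of conjugate nets \cite{Eis,DSM}.
\end{remark}

\subsection{From flat Riemannian F-manifolds to Dubrovin-Frobenius manifolds}

\begin{theorem}\label{converse}
Near each of its points, every flat Riemannian F-manifold with Killing unit vector field is given by the construction of Theorem~\ref{direct}, with $\rk Y=\frac12\rk d\theta$.
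\end{theorem}

The proof uses a symplectic structure. For a flat pair $(D,N)$, the subbundle $W:=\im N$ carries the symplectic form $\omega$ defined by
\[
\omega(w,Nx):=g(w,x),\qquad w\in W,\quad x\in TM.
\]
Suppose that $P$ is an endomorphism such that $PN$ is symmetric. Then $PN=-NP^T$, so $P$ preserves $W$. Since $\omega(PNx,Nx')=g(PNx,x')$ is symmetric in $x$ and $x'$, the restriction of $P$ lies in $\mathfrak{sp}(W)$. This applies to $P=N$ and to $P=NC_X$. Therefore both $D$ and $\nabla$ restrict to flat symplectic connections on $W$.

We will also use that a solvable subalgebra of a complex symplectic Lie algebra preserves a Lagrangian subspace. To see this, take a common eigenvector $v$ by Lie's theorem and apply induction to $v^\perp/v$.

\begin{proposition}\label{splitting}
Let $(D,N)$ be a flat pair and let $W=I\oplus J$ be a splitting into Lagrangian subbundles, with projections $\pi_I,\pi_J$. Suppose that $I$ is $D$-parallel and $N$-invariant, and that $J$ is $\nabla$-parallel. Put $Y:=-\pi_JN$ and $\nabla^0:=D+CY-Y^TC$. Then $(\nabla^0,0)$ is a flat pair, and
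\[
Y^T=\pi_IN,\qquad N=Y^T-Y,\qquad YY^T=0,\qquad\nabla^0Y=[C,Y]Y.
\]
\end{proposition}
\begin{proof}
We have
\[
g(Yx,x')=-\omega(\pi_JNx,\pi_INx')=\omega(\pi_INx',Nx)=g(x,\pi_INx'),
\]
so $Y^T=\pi_IN$ and $N=Y^T-Y$. For $w,w'\in I$ we have $g(w,w')=\omega(w,Nw')=0$. Hence $YY^T=0$.

The derivative $D\pi_J$ vanishes on $I$. On a section $w$ of $J$ it equals
\[
\pi_IDw=\pi_I(\nabla w+NCw)=Y^TCw.
\]
Thus $D\pi_J=Y^TC\pi_J$, and $DY=Y^TCY$. Lemma~\ref{computation} now gives, in turn, $d^{\nabla^0}C=0$, $\nabla^0Y=[C,Y]Y$ and $F^{\nabla^0}=F^\nabla=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Consider the flat pair $(D,De)$. At the given point $p$ choose an $N$-invariant Lagrangian subspace of $W_p$ and any Lagrangian complement. Extend them by parallel transport with respect to $D$ and $\nabla$, respectively, and apply Proposition~\ref{splitting}.

Let $\nabla^0\zeta=0$ and $\zeta(p)=e(p)$. By Lemma~\ref{primitive}, $\eta:=g_\zeta$ is the metric of a Dubrovin-Frobenius manifold. The map $C_\zeta$ is an isometry from $(TM,\eta)$ to $(TM,g)$. It commutes with $C$ and takes the Levi-Civita connection of $\eta$ to $\nabla^0$. Since $\nabla e=0$, the operator $C_\zeta^{-1}YC_\zeta$ and the vector field $\xi=\zeta^{-1}$ solve \eqref{riccati} for $\eta$. Finally, $\eta_\xi=g$.
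\end{proof}

\section{Flat homogeneous Riemannian F-manifolds}\label{s2}

From now on the product is semisimple, and the canonical coordinates $u^1,\dots,u^n$ are pairwise distinct. We put $e=\sum\p_i$, $E=\sum u^i\p_i$ and $U=\operatorname{diag}(u^1,\dots,u^n)$. An invariant metric has the form $g=\sum H_i^2(du^i)^2$, and its rotation coefficients are defined by
\begin{equation}\label{lame}
\p_jH_i=\beta_{ij}H_j,\qquad i\ne j.
\end{equation}
We work in the orthonormal frame $H_i^{-1}\p_i$, in which $C=dU=\sum C_i\,du^i$ and $C_i$ are the diagonal matrix units.

For any matrix function $B=(\beta_{ij})$ with zero diagonal we introduce
\begin{gather*}
N=B-B^T,\qquad V=[B,U],\qquad\cV=V+\tfrac12,\qquad A=V-NU=B^TU-UB,\qquad S=\cV N,\\
\nabla=d-[B,C],\qquad D=\nabla+NC=d+CB-B^TC.
\end{gather*}
At a fixed point $u$, the map $B\mapsto(A,N)$ is a linear bijection onto pairs of skew-symmetric matrices. Its inverse is given by $(u^j-u^i)\beta_{ij}=(A+NU)_{ij}$.

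Let us recall some standard facts \cite{Du96,AL1}. The connection $D$ is the Levi-Civita connection of every metric satisfying \eqref{lame}. The connection $\nabla$ is flat if and only if
\begin{equation}\label{DE}
\p_k\beta_{ij}=\beta_{ik}\beta_{kj}\quad(i,j,k\text{ distinct}),\qquad e(\beta_{ij})=0.
\end{equation}
The solutions $H=(H_i)$ of \eqref{lame} with $e(H)=0$ are the $\nabla$-parallel vectors. For them $De=N$ and $E(H)=VH$, so homogeneous metrics correspond to eigenvectors of $V$. The system consisting of \eqref{DE} and
\begin{equation}\label{hom}
E(\beta_{ij})=-\beta_{ij}
\end{equation}
is equivalent to $\nabla V=0$. It has a unique solution for each value of $B$ at a point. Its symmetric solutions are the rotation coefficients of products of conformal semisimple Dubrovin-Frobenius manifolds (see also \cite[Section 3]{DLZ}).

\begin{lemma}\label{identities}
For any $B$ we have $d^\nabla C=0$ and
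\begin{gather}
\nabla U=C+[C,V],\qquad DU=C\cV+\cV^TC,\qquad S-S^T=[A,N]+N,\label{id1}\\
[DN,U]=\nabla V+(\nabla V)^T+[C,S-S^T].\label{id2}
\end{gather}
Moreover, if a one-form $Z$ with values in skew-symmetric matrices satisfies $Z\wedge C=0$ or $C\wedge Z=0$, then $Z=0$.
\end{lemma}
\begin{proof}
The identities $d^\nabla C=0$ and \eqref{id1} follow from the definitions, using $[C,U]=0$ and $V+V^T=[N,U]$. Applying $D$ to the last relation we get $[DN,U]=DV+(DV)^T-[N,DU]$. Here
\begin{align*}
DV&=\nabla V+NC\cV-SC,\\
(DV)^T&=(\nabla V)^T-\cV^TCN-CS^T,\\
[N,DU]&=NC\cV-S^TC-CS-\cV^TCN,
\end{align*}
which gives \eqref{id2}. Finally, $Z_iC_j=Z_jC_i$ implies $Z_iC_j=0$ for $j\ne i$. A skew-symmetric matrix with at most one non-zero column vanishes. The case $C\wedge Z=0$ follows by transposition.
\end{proof}

Following \cite{DLZ}, we call $B$ \emph{irreducible} if there is no non-empty proper subset $K\subset\{1,\dots,n\}$ such that $\beta_{ij}\equiv0$ for all $i\in K$, $j\notin K$.

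\begin{lemma}\label{components}
If $B$ is irreducible, then no component of a non-zero $\nabla$-parallel or $D$-parallel vector vanishes identically.
\end{lemma}
\begin{proof}
For $j\ne i$, such a vector $\psi$ satisfies $\p_j\psi_i=\beta_{ij}\psi_j$ in the first case and $\p_j\psi_i=\beta_{ji}\psi_j$ in the second. Apply the definition to the set $\{i:\psi_i\equiv0\}$ in the first case, and to its complement in the second.
\end{proof}

In particular, near a generic point, every irreducible solution of \eqref{DE} and \eqref{hom} comes from a homogeneous metric with Killing unit vector field.

\subsection{The flatness condition}

We call a partition of $n$ \emph{orthogonal} if its even parts have even multiplicity. The nilpotent orbits of $O(n)=O(n,\CC)$ in $\mathfrak{so}(n)$ correspond, via Jordan types, to the orthogonal partitions \cite[Chapter 5]{CM}.

\begin{theorem}\label{flatness}
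Let $B$ be a solution of \eqref{DE} and \eqref{hom}. Then $D$ is flat if and only if
\begin{equation}\label{AN}
[A,N]=-N
\end{equation}
at one point. In this case \eqref{AN} holds everywhere, and $DA=DN=0$. The solutions with flat $D$ form one family for each orthogonal partition of $n$, namely the Jordan type of $N$. Each family depends on $\frac12n(n-1)$ parameters.
\end{theorem}
\begin{proof}
Put $\Xi=S-S^T=[A,N]+N$. By \eqref{curv} and Lemma~\ref{identities}, $D$ is flat if and only if $DN=0$. By \eqref{id2}, $[DN,U]=[C,\Xi]$. Since $DN$ has zero diagonal, it is a linear function of $\Xi$, and it vanishes if and only if $\Xi=0$. From $DV=NC\cV-SC$ we obtain
\[
D\Xi=NC\,\Xi-\Xi\,CN+\cV\,DN+(DN)\cV^T.
\]
This is a linear homogeneous system for $\Xi$, so $\Xi$ vanishes everywhere if it vanishes at one point. In that case $DA=DV-N\,DU=-\Xi C=0$.

Equation \eqref{AN} forces $N$ to be nilpotent. Conversely, for a nilpotent $N$ it has a solution $A$ by the Jacobson--Morozov theorem, and its solutions form a coset of the centralizer of $N$. Hence the pairs $(A,N)$ with $N$ in a given orbit form an affine bundle over that orbit, of total dimension $\dim O(n)$.
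\end{proof}

\subsection{From conformal Dubrovin-Frobenius manifolds to homogeneous flat metrics}

\begin{theorem}\label{homogeneous}
Let $B^0=(\beta^0_{ij})$ be a symmetric solution of \eqref{DE} and \eqref{hom}, and put $\nabla^0=d-[B^0,C]$ and $\mu=[B^0,U]$. Let $Y$ be a solution of $\nabla^0Y=[C,Y]Y$ which satisfies, at one point,
\begin{equation}\label{Yhom}
YY^T=0,\qquad Y+[\mu,Y]+[U,Y]Y=0.
\end{equation}
Then $\beta_{ij}=\beta^0_{ij}-Y_{ij}$, $i\ne j$, is a solution of \eqref{DE} and \eqref{hom} with flat $D$. Conversely, every such solution has this form near each point of a dense open set, with $\rk Y=\frac12\rk N$.
\end{theorem}
\begin{proof}
We have $\nabla=\nabla^0-[C,Y]$, so \eqref{DE} and the flatness of $D$ follow from the proof of Theorem~\ref{direct}. Contracting the equation for $Y$ with $E$ gives $E(Y)=[\mu,Y]+[U,Y]Y$. Thus the second condition in \eqref{Yhom} says that $Y+E(Y)=0$. The equation for $Y$ is invariant under $Y(u)\mapsto sY(su)$, so $Y+E(Y)$ solves its linearization. It therefore vanishes everywhere, and \eqref{hom} follows.

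Conversely, let $D$ be flat. By \eqref{id1} and \eqref{AN}, the matrices $\cV N$ and $(A+\frac12)N$ are symmetric. Hence $\cV$ and $A+\frac12$ act on $W$ as elements of $\mathfrak{sp}(W)$. At one point choose a Lagrangian subspace invariant under the solvable algebra spanned by $N$ and $A+\frac12$, and extend it to a $D$-parallel subbundle $I$. Choose also a $\cV$-invariant Lagrangian subspace, and extend it to a $\nabla$-parallel subbundle $J$. These invariance properties hold everywhere, because $DA=DN=0$ and $\nabla V=0$.

We claim that $I\cap J=0$ on a dense open set. Otherwise $I\cap J$ has a non-zero section $x$ on some open set. Then $D_ix\in I$ and $\nabla_ix\in J$, so
\[
0=\omega(x,D_ix-\nabla_ix)=\omega(x,NC_ix)=x_i^2
\]
for every $i$, a contradiction.

Where $I\cap J=0$, Proposition~\ref{splitting} gives $Y$ and a flat connection $\nabla^0=d-[B^0,C]$. Here $B^0$ is the off-diagonal part of the symmetric matrix $B+Y$. Since $D_E=E-A$ and $\nabla_E=E-V$, differentiation along $E$ preserves the sections of $I$ and the sections of $J$. Together with $E(N)=-N$, this gives $E(Y)=-Y$. Therefore $B^0$ satisfies \eqref{hom} and $Y$ satisfies \eqref{Yhom}.
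\end{proof}

\section{Exact flat pencils of metrics}\label{s3}

A pencil is \emph{semisimple} if the eigenvalues $u^i$ of $g_2g_1^{-1}$ are pairwise distinct and form a coordinate system. In these coordinates a semisimple exact flat pencil has the form
\begin{equation}\label{pencil}
g_1^{ij}=\delta^{ij}H_i^{-2},\qquad g_2^{ij}=\delta^{ij}u^iH_i^{-2},\qquad e(H_i)=0,
\end{equation}
with $e$ and $E$ as above; see \cite{FL} and \cite[Section 5.2]{ABLR}. Thus $g_1^{-1}$ defines a flat Riemannian F-manifold with Killing unit vector field. The pencil is homogeneous if and only if $H$ is an eigenvector of $E$ with constant eigenvalue, and it has the Egorov property if and only if $N=0$.

A \emph{Legendre transformation} replaces $H$ by another solution of \eqref{lame} with non-vanishing components, keeping $B$ fixed; see \cite{SS} and \cite[Section 6]{ABLR}. Classifying pencils up to these transformations therefore means classifying their rotation coefficients.

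\subsection{The equations of an exact pencil}

\begin{theorem}\label{exact}\
\begin{itemize}
\item[1.] A matrix function $B$ with zero diagonal is the matrix of rotation coefficients of a semisimple exact flat pencil if and only if
\begin{equation}\label{system}
\nabla V=[S,C].
\end{equation}
This system has a unique solution for each value of $B$ at a point.
\item[2.] A solution of \eqref{system} satisfies \eqref{hom} if and only if $S=0$ at one point. In this case $S=0$ everywhere.
\end{itemize}
\end{theorem}
\begin{proof}
We represent one-forms by their components in the orthonormal coframe of $g_1^{-1}$. Then $g_2-\lambda g_1$ has the matrix $U-\lambda$. Its Levi-Civita connection on one-forms is
\begin{equation}\label{LC}
D^\lambda=D+\Phi\cV,\qquad \Phi:=(U-\lambda)^{-1}C.
\end{equation}
Indeed, $D^\lambda$ is torsionless because the bilinear form $g(\Phi_X\psi,X')$ is symmetric in $X,X'$ for every $\psi$. It preserves $U-\lambda$ by the formula for $DU$ in \eqref{id1}. The operator $D^\lambda_{(U-\lambda)X}=D_{(U-\lambda)X}+C_X\cV$ is affine in $\lambda$. So the contravariant Christoffel symbols are always affine in $\lambda$, and only flatness is at issue.

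Put $Z=\nabla V-[S,C]$. By \eqref{id1} we have $d^D\Phi=-\Phi\cV\wedge\Phi+\Phi\wedge NC$. Using also \eqref{id2}, we obtain
\begin{equation}\label{twoeq}
F^{D^\lambda}=F^D+\Phi\wedge(NC\cV-D\cV)=F^D-\Phi\wedge Z,\qquad [DN,U]=Z+Z^T.
\end{equation}
For an exact flat pencil, $F^D=0$ and $DN=0$. Hence $Z$ is skew-symmetric and $C\wedge Z=0$, so $Z=0$ by Lemma~\ref{identities}.

Let us draw some consequences of $Z=0$, using only the expressions for the first derivatives of $B$ that this equation provides. First, $DN=0$ by \eqref{twoeq}. Second, applying $d^\nabla$ to $\nabla U=C+[C,V]$ gives
\[
[F^\nabla,U]=-C\wedge\nabla V-\nabla V\wedge C=-C\wedge SC+CS\wedge C=0.
\]
The diagonal entries of $F^\nabla$ are those of $[B,C]\wedge[B,C]$, and they vanish. Hence $F^\nabla=0$. Third, $\nabla N=N^2C-NCN$, so that
\begin{equation}\label{nablaS}
\nabla S=[S,C]N+\cV(N^2C-NCN)=[SN,C].
\end{equation}
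It follows that $d^\nabla[S,C]=\nabla S\wedge C+C\wedge\nabla S=0$. Together with $F^\nabla=0$, this is the compatibility condition of \eqref{system}. The diagonal entries of \eqref{system} hold identically, so the Frobenius theorem gives a unique solution for each initial value of $B$. For such a solution, $F^D=0$ by \eqref{curv} and $F^{D^\lambda}=0$ by \eqref{twoeq}. Any $\nabla$-parallel vector $H$ with non-vanishing components then gives an exact flat pencil \eqref{pencil}. This proves Part 1.

If $S=0$ at one point, then $S=0$ everywhere by \eqref{nablaS}. Hence $\nabla V=0$, and \eqref{hom} holds. Conversely, \eqref{hom} gives $[S,C]=\nabla V=0$, so $S$ is diagonal. The diagonal part of \eqref{nablaS} then shows that $S$ is constant. Since $E(S)=-S$, we get $S=0$.
\end{proof}

Dubrovin's operator $R$ is the difference between the covariant derivatives of $E$ with respect to the two metrics. Its expression in canonical coordinates \cite[Section 5.2]{ABLR} says that $R=\cV^T$ in the orthonormal frame. The equation $\cV N=0$ thus has the following consequence.

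\begin{corollary}\label{regular}
For a semisimple exact homogeneous flat pencil, $\rk d\theta\le\dim\ker R$. If $\dim\ker R\le1$, the pencil has the Egorov property.
\end{corollary}

In particular, the construction of \cite[Section 5.1]{ABLR}, which requires $R$ to be invertible, produces only Dubrovin-Frobenius manifolds when the pencil is semisimple.

\begin{corollary}\label{oneshot}
Suppose that the matrix $Y$ in Theorem~\ref{homogeneous} also satisfies, at one point,
\[
(\mu+\tfrac12)Y^T=0,\qquad YUY^T=0.
\]
Then $B$ solves \eqref{system}. The rotation coefficients of every semisimple exact homogeneous flat pencil have this form near every point.
\end{corollary}
\begin{proof}
We have $V=\mu+[U,Y]$, and \eqref{Yhom} gives
\[
\cV Y=Y(\mu-\tfrac12)=-\big((\mu+\tfrac12)Y^T\big)^T,\qquad \cV Y^T=(\mu+\tfrac12)Y^T-YUY^T.
\]
So the stated conditions are equivalent to $\cV Y=\cV Y^T=0$, and they imply $S=0$. Conversely, if $S=0$, then $\cV$ vanishes on $W$. In the proof of Theorem~\ref{homogeneous} we may then choose $J$ transversal to $I$ at any given point. The images $J$ and $I$ of $Y$ and $Y^T$ lie in $W$, so $\cV Y=\cV Y^T=0$.
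\end{proof}

\subsection{Classification of exact homogeneous flat pencils}

For an orthogonal partition $\pi$ of $n$, let $\cP_\pi$ be the set of pairs $(u,B)$ such that $S=0$ and $N$ has Jordan type $\pi$. By Theorems~\ref{flatness} and~\ref{exact}, $\cP_\pi$ is foliated by graphs of solutions of \eqref{system}. Every semisimple exact homogeneous flat pencil belongs to exactly one of these sets.

\begin{theorem}\label{families}
Let $\pi$ be an orthogonal partition of $n$ with $k$ parts. Then $\cP_\pi$ is a non-empty smooth variety of pure dimension $n+\frac12(k-1)(2n-k)$. The solutions through the points of a dense open subset of $\cP_\pi$ are irreducible, and hence come from exact homogeneous flat pencils. Thus, up to Legendre transformations, the pencils of type $\pi$ depend on $\frac12(k-1)(2n-k)$ parameters.
\end{theorem}
\begin{proof}
By \eqref{id1}, the equation $S=0$ is equivalent to
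\begin{equation}\label{triple}
[A,N]=-N,\qquad NUN=-(A+\tfrac12)N.
\end{equation}
Let $\mathcal X$ be the set of triples $(A,N,U)$ satisfying \eqref{triple}, where $A$ and $N$ are skew-symmetric, $N$ has type $\pi$, and $U$ is now any symmetric matrix with simple spectrum. Such a matrix has an orthonormal eigenbasis. Hence conjugation defines a finite unramified covering $O(n)\times\cP_\pi\to\mathcal X$.

The pairs $(A,N)$ of type $\pi$ satisfying the first equation form a smooth variety of dimension $\dim O(n)$, as in Theorem~\ref{flatness}. For each of them, $(A+\frac12)N$ is symmetric and vanishes on $\ker N$. The map $U\mapsto NUN$ is onto the space of such matrices, which has dimension $\frac12r(r+1)$, where $r=\rk N=n-k$. So $\mathcal X$ is open in an affine bundle over the variety of pairs. Consequently $\cP_\pi$ is smooth, and if it is non-empty it has pure dimension
\[
\tfrac12n(n+1)-\tfrac12r(r+1)=n+\tfrac12(k-1)(2n-k).
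\]

Let us construct a point of $\mathcal X$. We split $\pi$ into blocks $(p)$ with $p$ odd and $(p,p)$ with $p$ even. For an even block take a basis $x_1,\dots,x_p,y_1,\dots,y_p$ in which the $x_j$ and the $y_j$ span isotropic subspaces, and put $m=\frac12$. For an odd block take a basis $x_1,\dots,x_p$, and put $y_j=x_j$ and $m=0$. In both cases define the scalar product by $(x_i,y_j)=(-1)^i\delta_{i+j,p+1}$. With $x_0=y_0=0$, set
\begin{align*}
Nx_j&=x_{j-1},& Ax_j&=(j-\tfrac{p+1}2+m)x_j,& Ux_j&=-(j-\tfrac p2+m)x_{j+1}\ \ (j<p),& Ux_p&=y_1,\\
Ny_j&=y_{j-1},& Ay_j&=(j-\tfrac{p+1}2-m)y_j,& Uy_j&=-(j-\tfrac p2-m)y_{j+1}\ \ (j<p),& Uy_p&=x_1.
\end{align*}
Then $A$ and $N$ are skew-symmetric, $U$ is symmetric, and \eqref{triple} holds. The operator $U$ is a cyclic shift with non-zero weights. So it has simple spectrum, and all the components of $x_1$ in its eigenbasis are non-zero. Equations \eqref{triple} are invariant under $(A,U)\mapsto(A-sN,U+s)$. Shifting the blocks in this way, we obtain a direct sum that lies in $\mathcal X$.

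It remains to prove generic irreducibility. The condition that $U$ and $V=A+NU$ have no common non-trivial invariant subspace is Zariski open and $O(n)$-invariant, and it implies that $B$ is irreducible. For fixed $N$, equations \eqref{triple} define an affine space of pairs $(A,U)$. It therefore suffices to find one point of $\mathcal X$ satisfying the condition.

If $k=1$, then $\cV$ has rank one and diagonal entries $\frac12$, so none of its entries vanishes. If $k\ge2$, take the direct sum constructed above and diagonalize $U$. Add to $A$ a generic linear combination of the matrices $ww'^T-w'w^T$ with $w,w'\in\ker N$. This preserves \eqref{triple}. It makes both $\beta_{ij}$ and $\beta_{ji}$ non-zero whenever $w_iw'_j\ne w'_iw_j$ for some $w,w'\in\ker N$. Taking the vectors $x_1$ of two blocks, we see that this holds if $i$ and $j$ belong to different blocks. In an even block, before the shift, $y_1$ is a non-zero multiple of $U^px_1$, and $U^p$ has two opposite eigenvalues. Taking $w=x_1$ and $w'=y_1$, we see that it also holds if $i$ and $j$ correspond to different eigenvalues of $U^p$. These pairs $\{i,j\}$ form a connected graph on $\{1,\dots,n\}$, which proves the claim.
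\end{proof}

\subsection{The coupled KdV pencil}

\begin{proposition}\label{rankone}
A semisimple exact homogeneous flat pencil is a Legendre transform of \eqref{AF} if and only if $\rk R=1$. This holds for all pencils with $k=1$, and in particular for all non-Egorov pencils with $n=3$. For every $n\ge4$ there are irreducible non-Egorov pencils which are not Legendre transforms of \eqref{AF}.
\end{proposition}
\begin{proof}
For \eqref{AF} we have $\cV_{ij}=H_i/(2H_j)$, which has rank one. Conversely, let $\rk\cV=1$ and let $H$ be a $\nabla$-parallel vector spanning $\im\cV$. Since $\cV_{ii}=\frac12$, we have $\cV_{ij}=H_i/(2H_j)$. Then \eqref{lame} reads $\p_j\ln H_i^2=(u^j-u^i)^{-1}$. Together with $e(H)=0$, this gives $H_i^2=c_i\prod_{l\ne i}(u^l-u^i)$ with non-zero constants $c_i$. The equation $\cV N=0$ becomes
\[
\sum_{i\ne j}\frac{1+H_j^2/H_i^2}{u^j-u^i}=0,\qquad j=1,\dots,n.
\]
The residue of this rational function at $u^j=u^i$ is $1-c_j/c_i$, so all the $c_i$ are equal.

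If $k=1$, then $\rk\cV=1$ because $\cV N=0$ and $\cV\ne0$. For $n\ge4$, the family of type $(3,1,\dots,1)$ has $\frac12(n-3)(n+2)>0$ parameters. On the other hand, at a given point the rotation coefficients of \eqref{AF} take finitely many values, corresponding to the signs of the $H_i$.
\end{proof}

\subsection{An example in dimension 4}

Here is an explicit initial value of type $(2,2)$. Fix a point $u$ and $s\ne0$, and put
\[
a=(1,\sqrt{-1},0,0)^T,\qquad b=(0,0,1,\sqrt{-1})^T,\qquad N=s(ab^T-ba^T).
\]
The plane spanned by $a$ and $b$ is isotropic, so there is a skew-symmetric matrix $A$ with
\[
Aa=-\tfrac12a+s(u^1-u^2)b,\qquad Ab=-\tfrac12b-s(u^3-u^4)a.
\]
Then $\cV a=\cV b=0$, that is, $S=0$. Adding a generic multiple of $N$ to $A$ makes the solution irreducible. The eigenvalues of $R$ are $0,0,1\pm m$, where $m^2=-s^2(u^1-u^2)(u^3-u^4)$. For $m^2\ne1$ we have $\rk R=2$, so the pencil is not a Legendre transform of \eqref{AF}.

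\section{Legendre transformations and inversions}\label{s4}

Let $g$ be a flat covariant metric. We call a non-constant, nowhere vanishing function $t$ a \emph{null Casimir} of $g$ if $dt$ is parallel and has zero length. The formula for the curvature of a conformal rescaling shows that $g/t^2$ is then flat. Moreover, $1/t$ is a null Casimir of $g/t^2$. We call the operation $g\mapsto g/t^2$ an \emph{inversion}, by analogy with the inversion symmetry of the WDVV equations \cite{Du96,LXZ}. If $dt=\sum H_ib_i\,du^i$, it acts by
\begin{equation}\label{inversion}
\widetilde H_i=\frac{H_i}t,\qquad\widetilde\beta_{ij}=\beta_{ij}-\frac{H_ib_j}t.
\end{equation}
As recalled in the Introduction, inversions are a known way of producing flat metrics \cite{FP03,AG}. We now show that, together with Legendre transformations, they produce all the irreducible semisimple structures considered in this paper.

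\begin{theorem}\label{main}
Let $g$ be the metric of an irreducible semisimple flat Riemannian F-manifold with Killing unit vector field, and let $\rk d\theta=2\ell$. The following holds near each point of a dense open set.
\begin{itemize}
\item[1.] The metric $g$ is obtained from the metric of an irreducible semisimple Dubrovin-Frobenius manifold by $\ell$ inversions, alternating with Legendre transformations. Fewer than $\ell$ inversions do not suffice.
\item[2.] Suppose that $g^{-1}$ is the first metric of an exact homogeneous flat pencil \eqref{pencil}. Then the Dubrovin-Frobenius manifold can be taken to be conformal. Each step takes an exact homogeneous flat pencil to another one, and each inversion uses a common null Casimir of the two metrics.
\end{itemize}
\end{theorem}
\begin{proof}
Both kinds of transformation are invertible, so we may start from $g$. Suppose that $B$ is an irreducible solution of \eqref{DE} with flat $D$ and $N\ne0$. We show that, on a suitable open subset of any given open set, one Legendre transformation and one inversion give a solution with the same properties and with $\rk\widetilde N=\rk N-2$.

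Choose a non-zero $D$-parallel section $b$ of $W$ with $Nb=\nu b$ for a constant $\nu$. By Lemma~\ref{components} there is a point $u_0$ where all the $b_i$ are non-zero. Choose a $\nabla$-parallel section $a$ of $W$ such that the function
\[
t:=\omega(b,a)
\]
does not vanish at $u_0$. Replacing the initial value $a(u_0)$ by $a(u_0)+sb(u_0)$ does not change $t(u_0)$. For generic $s$ it makes all the numbers $\beta_{ij}-a_ib_j/t$, $i\ne j$, non-zero at $u_0$. By Lemma~\ref{components} we may move to a nearby point where all the $a_i$ are non-zero as well.

We apply the Legendre transformation that gives $H=a$. Since $Db=0$ and $Da=NCa$, we have
\[
dt=\omega(b,NCa)=\sum_ia_ib_i\,du^i,\qquad b^Tb=\omega(b,Nb)=0.
\]
So $t$ is a null Casimir of $\sum a_i^2(du^i)^2$. The inversion gives a flat metric with rotation coefficients $\widetilde\beta_{ij}=\beta_{ij}-a_ib_j/t$. They are irreducible by the choice of $a$. Furthermore, $\nabla_e=e$ and $D_e=e+N$, so
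\[
e(a)=0,\qquad e(b)=-\nu b,\qquad e(t)=\omega(b,Na)=-\omega(Nb,a)=-\nu t.
\]
Therefore $e(\widetilde\beta_{ij})=0$, and $\widetilde B$ solves \eqref{DE}.

The matrix
\[
\widetilde N=N-\frac{ab^T-ba^T}t
\]
vanishes on $\ker N$, because $a,b\in W$. Write $b=Nc$ and $a=Nc'$. Then $b^Tc=a^Tc'=0$ and $b^Tc'=-a^Tc=t$, which gives $\widetilde Nc=\widetilde Nc'=0$. Since $a$ and $b$ are independent, the rank drops by exactly $2$.

After $\ell$ steps the matrix $B$ is symmetric. A final Legendre transformation to a $\nabla$-parallel vector gives a Dubrovin-Frobenius metric by Lemma~\ref{primitive}. By \eqref{inversion}, an inversion changes the rank of $N$ by at most $2$, so $\ell$ is minimal. This proves Part 1.

For Part 2 we have, in addition, $\cV N=0$, $[A,N]=-N$ and $DA=0$. The matrix $N$ is nilpotent, and $A$ preserves the non-zero space $W\cap\ker N$. We can therefore choose $b$ with $Nb=0$ and $(A+\frac12)b=\alpha b$ for a constant $\alpha$.

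Since $\cV$ vanishes on $W$, we have $E(a)=Va=-\frac12a$. So $H=a$ defines an exact homogeneous flat pencil. For the same reason $\cV b=0$, and by \eqref{LC} the form $dt$ is parallel for every $D^\lambda$. For $w\in W$, the equation $\cV w=0$ gives $NUw=-(A+\frac12)w$. As $A+\frac12$ acts on $W$ as an element of $\mathfrak{sp}(W)$,
\[
b^TUw=\omega(b,NUw)=\omega\big((A+\tfrac12)b,w\big)=\alpha\,\omega(b,w).
\]
Taking $w=b$, we see that $dt$ has zero length for every metric of the pencil. Taking $w=a$, we get $E(t)=\alpha t$. Also $e(t)=0$, since $\nu=0$. Hence all the metrics $t^2(g_2-\lambda g_1)$ are flat, and they form an exact homogeneous flat pencil.

After $\ell$ steps we reach an exact homogeneous flat pencil with $N=0$. Its first metric defines a conformal Dubrovin-Frobenius manifold, and its second metric is the intersection form of that manifold.
\end{proof}

\subsection{The associated hierarchies}

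The \emph{hierarchy} of a metric $\sum H_i^2(du^i)^2$ consists of all the flows $u^i_\tau=v^iu^i_x$ such that the functions $v^iH_i$ solve \eqref{lame}. For a flat F-manifold it contains the principal hierarchy.

\begin{corollary}
Near a generic point, the hierarchy of an irreducible semisimple flat Riemannian F-manifold with Killing unit vector field is obtained from the hierarchy of a Dubrovin-Frobenius manifold by reciprocal transformations. This applies to every irreducible semisimple exact flat pencil. If the pencil is homogeneous, the Dubrovin-Frobenius manifold can be taken to be conformal.
\end{corollary}
\begin{proof}
By Theorem~\ref{main} it suffices to realize the two kinds of step, which is done in the usual way \cite{FP03,XZ}. The Legendre transformation $H_i\mapsto\xi^iH_i$ replaces $v^i$ by $v^i/\xi^i$. This amounts to taking the time of the flow with velocities $\xi^i$ as the new space variable.

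For an inversion, put $\psi_i=v^iH_i$ and $dt=\sum H_ib_i\,du^i$. The form $\sum\psi_ib_i\,du^i$ is closed, because $\p_j\psi_i=\beta_{ij}\psi_j$ and $\p_jb_i=\beta_{ji}b_j$ for $j\ne i$. Denote a primitive by $q$, so that $t_\tau=q_x$. The reciprocal transformation $dy=t\,dx+q\,d\tau$ replaces $v^i$ by $tv^i-q$. We have $(tv^i-q)\widetilde H_i=\psi_i-H_iq/t$, and for $j\ne i$
\[
\p_j\left(\psi_i-\frac{H_iq}t\right)=\left(\beta_{ij}-\frac{H_ib_j}t\right)\left(\psi_j-\frac{H_jq}t\right).
\]
So the new flow belongs to the hierarchy of $g/t^2$. The inversion by $1/t$ gives the inverse correspondence.
\end{proof}

\end{document}
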